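\documentclass[11pt,tbtags]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3.1cm,right=3.1cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\def\P{{\mathbb P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bf #1}]}{\end{trivlist}}
\numberwithin{equation}{section}

\title[Stopping a Brownian Bridge of Unknown Length]{Stopping a Brownian Bridge of Unknown Length:\\ When Is a Single Boundary Optimal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how to stop a Brownian bridge at the largest expected position when its pinning time $\theta$ is known only through a prior.
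Glover solved this problem for gamma and beta priors with first parameter $1/2$, and asked which priors give a one-sided stopping region.
We give a concavity condition that holds for \emph{all} gamma and beta priors, and whenever $\theta$ or $\log\theta$ has a log-concave density.
Under this condition and $\E\sqrt\theta<\infty$, it is optimal to stop at a single continuous boundary, which is the unique solution of an explicit integral equation.
We also solve Glover's beta case in closed form, together with a heavy-tailed family whose square-root boundary \emph{expands} over time.
Some restriction on the prior is needed: for a certain completely monotone density, the set of stopping positions has infinitely many components at every time.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a Brownian bridge may be stopped once, and that the reward is its position at that moment.
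When the pinning time $T$ is known, Shepp \cite{S} showed that one should stop on reaching the curve $B\sqrt{T-t}$, where $B\approx0.84$.
A Markovian proof was given in \cite{EW}.
Later work has treated the exponential of the bridge \cite{DM}, Gauss--Markov bridges \cite{ADG} and Bessel bridges \cite{HL}, in each case with a known horizon.

A second line of research makes the law of the bridge uncertain.
Ekstr\"om and Vaicenavicius \cite{EV} placed a prior on the pinning level.
They found that the stopping region can be disconnected, and proved that it has a single boundary if the filtered drift is monotone in space.
Other Bayesian problems in which the unknown state affects the pinning or the horizon appear in \cite{G2} and \cite{EWa}.

The work closest to ours is that of Glover \cite{G}, who placed a prior on the pinning time $\theta$, using the bridges of random length from \cite{BBE}.
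His two main theorems treat priors for which a symmetry reduces the problem to an ordinary differential equation.
For $\theta\sim\Gamma(1/2,\beta)$ the optimal boundary is constant and the value is explicit.
For $\theta\sim B(1/2,\beta)$ the boundary is $A\sqrt{1-t}$, with $A$ and the value computed numerically.
Other priors, including the exponential and the uniform, were left unsolved.
Glover reported numerical signs of multiple boundaries and asked for conditions that ensure a single one.
(As we recall it, an early preprint of \cite{G} announced such a condition, and a two-point prior with several boundaries. Neither is in the current version, which leaves the question open.)
We know of no later work that answers it.

In this paper we answer the question for an infinite-dimensional class of priors.
For a smooth density $\mu$ supported on $(0,T)$, our condition is that
\[
r\mapsto a(r)\,\frac{d}{dr}\log\big(r^{3/2}\mu(r)\big)\quad\text{is non-increasing}
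\]
for some affine function $a$ that is positive on $(0,T)$.
Every gamma and every beta law qualifies, as do the Weibull, lognormal, inverse Gaussian and Pareto laws and all log-concave densities.
Our main result, Theorem \ref{thm:main}, states that for such priors with $\E\sqrt\theta<\infty$ the stopping region is $\{x\geq b(t)\}$, where $b$ is continuous and is the unique solution of an integral equation written directly in terms of $\mu$.
We do not claim that the concavity condition is necessary.
We do show that neither it nor the moment condition can simply be dropped.

The drift criterion of \cite{EV} is of no help here, since for some of our priors the drift is monotone in the wrong direction.
Instead we change measure to obtain a problem for Brownian motion, and then proceed in two steps.
First, for any prior, the number of continuation intervals at a given time is bounded in terms of the sign pattern of one function on the line $x=0$.
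Second, under our condition, Brownian scaling shows that this function changes sign at most once.
The first step is a probabilistic relative of Sturm's zero-counting principle (see \cite{An}).
We also borrow Caffarelli's non-degeneracy estimate \cite{Ca}, Jacka's local time argument \cite{J}, Peskir's uniqueness argument \cite{P} and the ratio method of Beibel and Lerche \cite{BL}.

Section \ref{sec:form} sets up the problem and proves the results that hold for a general prior.
Section \ref{sec:concave} contains the main theorem.
Closed forms and asymptotics for the classical families are derived in Section \ref{sec:explicit}, and Section \ref{sec:mixed} constructs a prior with infinitely many stopping intervals.

\section{Problem formulation and structural results}\label{sec:form}

1. Let $\theta>0$ have density $\mu$, and let $T\in(0,\infty]$ be the upper end of its support.
Given $\theta=r$, the process $X$ is a Brownian bridge from $0$ to $0$ on $[0,r]$ and equals zero afterwards.
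We seek
\begin{equation}\label{eqn:prob}
V=\sup_\tau\E[X_\tau],
\end{equation}
where $\tau$ ranges over stopping times of the augmented filtration of $X$, and $X_\infty=0$.
We assume that $\mu$ is locally bounded on $(0,T)$ and, except in Proposition \ref{prop:moment}, that $\E\sqrt\theta<\infty$.
This is weaker than the finite mean assumed in \cite{G}.

Write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and put $p(s,x)=\varphi(x/\sqrt s)/\sqrt s$.
The prior enters through the integrable \emph{weight}
\[
w(r):=\mu(r)/p(r,0)=\sqrt{2\pi r}\,\mu(r)
\]
and the functions
\begin{gather*}
h(t,x):=\int_t^\infty p(r-t,x)w(r)\,dr,\qquad G(t,x):=xh(t,x),\\
H(t,x):=\int_t^\infty\frac{x}{r-t}\,p(r-t,x)w(r)\,dr .
\end{gather*}
For $t<T$ the function $h$ is finite and positive, and $h(0,0)=1$.
On $\{t<\theta\}$, the posterior law of $\theta$ given the path up to time $t$ is $\mu_{t,X_t}$, where
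\[
\mu_{t,x}(dr):=\frac{p(r-t,x)w(r)}{h(t,x)}\,dr,\qquad r>t
\]
(see \cite[Proposition 2.1]{G}, which builds on \cite{BBE}).
Let $V(t,x)$ be the value of the problem in which $\theta\sim\mu_{t,x}$ and $X$ is a bridge from $(t,x)$ to $(\theta,0)$.
Then $V=V(0,0)$.

\vspace{4pt}

2. Under $\P_{t,x}$, let $W=(W_s)_{s\geq t}$ be a Brownian motion with $W_t=x$.
Stopping times take values in $[t,\infty]$, and functions of $(\tau,W_\tau)$ are set to zero on $\{\tau=\infty\}$.
Define
\begin{equation}\label{eqn:v}
v(t,x):=\sup_{\tau\geq t}\E_{t,x}[G(\tau,W_\tau)].
\end{equation}

\begin{proposition}\label{prop:change}
For $t<T$ we have $V(t,x)=v(t,x)/h(t,x)$, and the two problems have the same optimal rules, viewed as functions of the path.
\end{proposition}

\begin{proof}
Up to null sets, a stopping time in either problem is a stopping time $\tau$ of the right-continuous canonical filtration on path space.
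Let $\E^r_{t,x}$ denote expectation for the bridge from $(t,x)$ to $(r,0)$.
Up to any time $s<r$, its law has density $p(r-s,W_s)/p(r-t,x)$ with respect to $\P_{t,x}$.
Since $X$ vanishes from time $r$ on, optional sampling gives
\[
p(r-t,x)\,\E^r_{t,x}[X_\tau]=\E_{t,x}\big[W_\tau\,p(r-\tau,W_\tau)\one_{\{\tau<r\}}\big].
\]
Multiply by $w(r)/h(t,x)$ and integrate over $r>t$.
Fubini's theorem applies because $|y|p(s,y)\leq1$.
Hence the expected reward of $\tau$ equals $\E_{t,x}[G(\tau,W_\tau)]/h(t,x)$.
\end{proof}

\begin{remark}
If the bridge starts from $\kappa\neq0$, the posterior has the same form with $w(r)=\mu(r)/p(r,\kappa)$.
Our results therefore apply to that case whenever $e^{\kappa^2/2r}\mu(r)$ is a multiple of a density satisfying their hypotheses.
\end{remark}

3. We have $|G(t,x)|\leq\int_t^\infty w(r)\,dr$.
By dominated convergence $G$ is continuous on $[0,\infty)\times\R$, and it vanishes at infinity because $xp(s,x)\to0$ as $|x|\to\infty$, uniformly for bounded $s$.
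So $G$ is uniformly continuous, and by translation invariance of Brownian motion so is $v$.
The function $H$ is continuous and positive on $[0,T)\times(0,\infty)$.
Put
\[
U:=v-G,\qquad u(t):=v(t,0),\qquad \C:=\{U>0\},\qquad \D:=\{U=0\}.
\]
By Proposition \ref{prop:change}, the open set $\C$ is the continuation region $\{V(t,x)>x\}$.
For $t<T$ we have $v(t,x)>0$, since one can wait for a short time and stop only if $W$ is then positive.
Thus $\C$ contains all points with $t<T$ and $x\leq0$.

We use the following standard facts for a bounded continuous gain that vanishes as $t\to\infty$ and has a continuous value function \cite[Section 2]{PS}.
The process $v(s,W_s)$ is a supermartingale.
It is a martingale when stopped at the entry time $\tau_\D$ of $(s,W_s)$ into $\D$, and $\tau_\D$ is optimal.

The definitions of $G,H,v,U$ make sense for any integrable $w\geq0$, and we write $v[w]$, and so on, when the weight varies.
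Multiplying $w$ by a positive constant leaves $\D$ unchanged.
Since $v\geq G^+$ and $v(s,W_s)$ is a supermartingale, $G$ may be replaced by $G^+$ in \eqref{eqn:v}.
Hence $v[w]$ is non-decreasing in $w$.
It is also positively homogeneous and countably subadditive in $w$, and $|v[w]-v[\tilde w]|\leq\|w-\tilde w\|_{L^1}$.
Finally, a change of variables gives $G[w](t+\lambda s,\sqrt\lambda\,x)=G[\lambda w(t+\lambda\,\cdot)](s,x)$ for $\lambda>0$, so Brownian scaling yields
\begin{equation}\label{eqn:scaling}
v[w](t,\sqrt\lambda\,x)=v[\lambda w(t+\lambda\,\cdot)](0,x),
\end{equation}
and likewise for $U$.

\vspace{4pt}

4. The next lemma identifies $H$ as the running cost of waiting.

\begin{lemma}\label{lem:dynkin}
We have $\E_{t,x}\int_t^\infty|H(s,W_s)|\,ds<\infty$, and $G(s,W_s)+\int_t^sH(q,W_q)\,dq$ is a uniformly integrable martingale under $\P_{t,x}$.
\end{lemma}

\begin{proof}
Under the bridge from $(t,x)$ to $(r,0)$, the variable $X_s$ is normal with mean and variance
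\begin{equation}\label{eqn:meanvar}
\bar x=x\,\frac{r-s}{r-t},\qquad \varsigma^2=\frac{(s-t)(r-s)}{r-t}.
\end{equation}
For bounded Borel $F$, the density used in Proposition \ref{prop:change} gives
\begin{equation}\label{eqn:bridgeH}
\E_{t,x}\int_t^\infty (FH)(s,W_s)\,ds=\int_t^\infty p(r-t,x)w(r)\int_t^r\frac{\E^r_{t,x}[F(s,X_s)X_s]}{r-s}\,ds\,dr .
\end{equation}
To justify this, take first $F(s,y)=\mathrm{sgn}(y)$, so that all terms are non-negative.
As $\E^r_{t,x}|X_s|\leq|\bar x|+\sqrt{r-s}$, the inner integral is at most $|x|+2\sqrt{r-t}$, and the right side is at most $2\int_t^\infty w$.
For $F=1$ the inner integral equals $x$, so $G(t,x)=\E_{t,x}\int_t^\infty H(s,W_s)\,ds$.
The Markov property completes the proof.
\end{proof}

It follows that $U$ cannot stay small near a continuation point.
This is a probabilistic form of the estimate in \cite{Ca}.

\begin{lemma}\label{lem:nondeg}
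Let $Q=[t,t+\delta]\times[x-\eta,x+\eta]\subset[0,T)\times(0,\infty)$, and let $H\geq c>0$ on $Q$.
If $(t,x)\in\C$, then $U>c\delta/2$ somewhere on the side $\{s=t+\delta\}$ of $Q$, or $U>c\eta^2/2$ somewhere on the sides $\{y=x\pm\eta\}$.
In particular, $\max_QU>\frac c2\min(\delta,\eta^2)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the exit time from $Q$.
By Lemma \ref{lem:dynkin}, the process
\[
U(s,W_s)-\tfrac c2\big(s-t+(W_s-x)^2\big)
\]
is a bounded submartingale up to $\sigma\wedge\tau_\D$.
It starts from a positive value, so its final value is positive with positive probability.
A positive final value cannot occur at a point of $\D$, so it occurs at $\sigma$.
\end{proof}

5. Let $R$ be the first time at which $W$ is zero.
Under $\P_{s,y}$ with $y>0$, it has density $yp(r-s,y)/(r-s)$ on $r>s$.
Therefore
\begin{equation}\label{eqn:hit}
H(s,y)=\E_{s,y}[w(R)],\qquad G(s,y)=\E_{s,y}[(R-s)w(R)],\qquad y>0.
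\end{equation}
For fixed $t$ define
\[
Z^t(s,y):=v(s,y)-\E_{s,y}[(R-t)w(R)],\qquad s\geq t,\ y\geq0 .
\]
By \eqref{eqn:hit},
\begin{equation}\label{eqn:Z}
Z^t(s,y)=U(s,y)-(s-t)H(s,y)\quad(y>0),\qquad Z^t(s,0)=u(s)-(s-t)w(s).
\end{equation}
Along the path stopped at $R$, the term subtracted from $v$ is the conditional expectation of the integrable variable $(R-t)w(R)$.
It is thus a uniformly integrable martingale, and it is continuous because the filtration is Brownian.
Consequently
\begin{equation}\label{eqn:Zmart}
\begin{gathered}
Z^t(s\wedge R,W_{s\wedge R})\text{ is a continuous, uniformly integrable supermartingale,}\\
\text{and it is a martingale up to }\tau_\D .
\end{gathered}
\end{equation}
This allows us to read the shape of $\C$ at time $t$ from the line $x=0$.

\begin{proposition}\label{prop:count}
Let $t<T$ and $P_t:=\{r\in(t,T):u(r)>(r-t)w(r)\}$.
If $P_t$ is a union of $n$ intervals, then $\C_t:=\{x>0:(t,x)\in\C\}$ is a union of at most $n$ intervals.
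\end{proposition}

\begin{proof}
Write $Z=Z^t$.
A \emph{positive path} from $x>0$ is a continuous function $\gamma:[t,r]\to[0,\infty)$ such that $\gamma(t)=x$, $\gamma>0$ on $[t,r)$, $\gamma(r)=0$, and $Z(s,\gamma(s))>0$ for all $s\in[t,r]$.
By \eqref{eqn:Z}, its end time $r$ lies in $P_t$.

We first show that every $x\in\C_t$ has a positive path.
Start $W$ at $(t,x)$ and let $\sigma=R\wedge\inf\{s\geq t:Z(s,W_s)\leq0\}$.
Before $\sigma$ we have $U\geq Z>0$, so $\sigma\leq\tau_\D$.
By \eqref{eqn:Zmart},
\[
\E_{t,x}[Z(\sigma,W_\sigma)]=Z(t,x)=U(t,x)>0 .
\]
Hence $Z(\sigma,W_\sigma)>0$ with positive probability.
On this event $\sigma=R$ by continuity, and $(W_s)_{t\leq s\leq R}$ is a positive path.

Next let $x_1<x<x_2$, where $x_1$ and $x_2$ have positive paths $\gamma_1$ and $\gamma_2$ whose end times $r_1$ and $r_2$ lie in the same interval of $P_t$.
Start $W$ at $(t,x)$, and now let $\sigma$ be the first time at which it meets $\gamma_1$, $\gamma_2$ or zero.
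As $W$ starts below $\gamma_2$, we have $\sigma\leq r_2$.
If $\sigma<R$, then $(\sigma,W_\sigma)$ lies on one of the two paths, so $Z(\sigma,W_\sigma)>0$.
If $\sigma=R$, then $R\geq r_1$, since otherwise $W$ would have crossed $\gamma_1$ earlier.
In that case $R\in[r_1,r_2]\subset P_t$, and again $Z(\sigma,W_\sigma)>0$.
By \eqref{eqn:Zmart},
\[
U(t,x)=Z(t,x)\geq\E_{t,x}[Z(\sigma,W_\sigma)]>0,
\]
so $x\in\C_t$.

For each interval of $P_t$, take the convex hull of the points having a positive path that ends in it.
These $n$ hulls lie in $\C_t$ and cover it.
\end{proof}

6. We record two known results for later use.
If the pinning time is known to be $r$, then $V(t,x)=x$ for $x\geq B\sqrt{r-t}$ \cite{S}.
Revealing $\theta$ can only increase the value, so, as noted in \cite{G},
\begin{equation}\label{eqn:shepp}
(t,x)\in\D\quad\text{whenever } T<\infty \text{ and } x\geq B\sqrt{T-t}.
\end{equation}
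The prior $\Gamma(1/2,k^2/2)$, whose second parameter is a rate, has weight proportional to $w(r)=\frac12k^2e^{-k^2r/2}$.
For this weight and $x>0$,
\begin{equation}\label{eqn:gammaGH}
G(t,x)=\tfrac12kx\,e^{-kx-k^2t/2},\qquad H(t,x)=\tfrac12k^2e^{-kx-k^2t/2}.
\end{equation}
By \cite[Theorem 3.3]{G} the optimal boundary is $b=1/(2k)$, and $V(t,x)=be^{x/b-1}$ for $0<x<b$.
In our notation, for $x>0$,
\begin{equation}\label{eqn:gammaU}
U(t,x)=e^{-k^2t/2}\,\Upsilon(kx),\qquad \Upsilon(y):=\big(\tfrac14e^{y-1}-\tfrac12ye^{-y}\big)\one_{\{y<1/2\}} .
\end{equation}

\section{The case of a generalised log-concave prior}\label{sec:concave}

1. Put $\rho(r):=rw(r)=\sqrt{2\pi}\,r^{3/2}\mu(r)$.
Throughout this section we assume the following.

\begin{remark}[Condition (C).]
The density $\mu$ is positive on an interval $(T_0,T)$ and zero elsewhere.
There is an affine function $a$, positive on $(0,T)$, such that on $(T_0,T)$ the function $\log\rho(r)$ is a concave function of $\Lambda(r):=\int^r dq/a(q)$.
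\end{remark}

For differentiable $\mu$ this says that $a\rho'/\rho$ is non-increasing.
Three choices of $a$ cover the usual examples.
\begin{itemize}
\item With $a(r)=1$, every log-concave density satisfies (C).
\item With $a(r)=r$, Condition (C) says exactly that $\log\theta$ has a log-concave density. This includes all gamma, Weibull, lognormal, inverse gamma, inverse Gaussian, Pareto and beta prime laws.
\item With $a(r)=1-r$, every beta law $B(\alpha,\beta)$ satisfies (C), because then $a\rho'/\rho=(\alpha+\frac12)(1-r)/r-(\beta-1)$.
\end{itemize}
The condition is also preserved when $\theta$ is conditioned to lie in an interval.

\vspace{4pt}

2. Condition (C) is used through the following monotonicity property.

\begin{proposition}\label{prop:mono}
The function $u/\rho$ is non-increasing on $(T_0,T)$.
\end{proposition}

\begin{proof}
Let $T_0<t<t'<T$.
Put $\lambda=a(t)/a(t')$ and $S(r)=t+\lambda(r-t')$ for $r\in[t',T)$.
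Since $a$ is affine, $a(S(r))=\lambda a(r)>0$, and therefore
\[
\Lambda(S(r))-\Lambda(t)=\Lambda(r)-\Lambda(t').
\]
In particular $t\leq S(r)<r$.
The increment of a concave function over an interval does not decrease when the interval is moved to the left, so
\[
\rho(S(r))/\rho(t)\geq\rho(r)/\rho(t').
\]
Moreover $t'a(t)-ta(t')=a(0)(t'-t)\geq0$.
This means $t\leq\lambda t'$, and hence $S(r)\leq\lambda r$.
With $K=\rho(t)/\rho(t')$ we obtain
\[
\lambda w(S(r))=\frac{\lambda\rho(S(r))}{S(r)}\geq\frac{K\rho(r)}{r}=Kw(r).
\]
Thus $\lambda w(t+\lambda s)\geq Kw(t'+s)$ for all $s>0$, the case $t'+s\geq T$ being trivial.
By \eqref{eqn:scaling} and monotonicity in the weight, $u(t)\geq Ku(t')$.
\end{proof}

\begin{corollary}\label{cor:onesided}
There is a function $b:[0,T)\to(0,\infty]$ such that $\C=\{(t,x):t<T,\ x<b(t)\}$.
\end{corollary}

\begin{proof}
Fix $t<T$.
Every $r\in(t,T_0]$ lies in $P_t$, since $w(r)=0<u(r)$.
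A point $r>\max(t,T_0)$ lies in $P_t$ if and only if $u(r)/\rho(r)+t/r>1$, and the left side is non-increasing in $r$.
So $P_t$ is an interval, and by Proposition \ref{prop:count} so is $\C_t$.
Finally, $\C$ is open and contains $(t,x)$ for all $x\leq0$.
\end{proof}

3. We now show that $b$ is finite and continuous.
When $T=\infty$, Condition (C) leaves two possibilities for the tail.
Either $\rho$ is non-decreasing, in which case $\int w=\infty$, or there are $r_1>T_0$ and $\epsilon>0$ such that
\begin{equation}\label{eqn:tail}
\rho(q)\leq\rho(r)(r/q)^\epsilon\qquad\text{for } q\geq r\geq r_1,
\end{equation}
in which case $\int w<\infty$.
Indeed, if $\rho$ is not non-decreasing, concavity bounds the slope of $\log\rho$ against $\Lambda$ by a negative constant beyond some $r_1$, while $\Lambda'(r)=1/a(r)\geq\mathrm{const}/r$ there.

\begin{proposition}\label{prop:finite}
We have $b(t)<\infty$ for every $t<T$.
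\end{proposition}

\begin{proof}
For $T<\infty$ use \eqref{eqn:shepp}.
Let $T=\infty$, so that \eqref{eqn:tail} holds.
By \eqref{eqn:hit}, for $r\geq r_1$,
\[
u(r)\leq\sup_{q>r}(q-r)w(q)\leq\rho(r)\max_{0\leq y\leq1}(1-y)y^\epsilon .
\]
The maximum is less than one.
Hence there is $r^*>\max(t+1,r_1)$ such that $u(r)\leq(r-t-1)w(r)$ for all $r\geq r^*$.

Let $s\in[t,t+1]$ and $y\geq1$, and apply \eqref{eqn:Zmart} to $Z^s$ at the time $\tau_\D\wedge R$.
By \eqref{eqn:Z}, the stopped value is non-positive unless $R\leq\tau_\D$ and $R<r^*$, and it never exceeds $\sup v$.
Thus
\[
U(s,y)\leq(\sup v)\,\P_{s,y}(R<r^*)\leq(\sup v)\,e^{-y^2/(2r^*)}.
\]
On the other hand, keeping only $r\in[3r^*,4r^*]$ in the integral defining $H$ gives $H(s,y)\geq c\,e^{-y^2/(4r^*)}$, with $c>0$ independent of $s$ and $y$.
For large $x$ we therefore have $\max_QU<\frac12\min_QH$ on $Q=[t,t+1]\times[x-1,x+1]$.
Lemma \ref{lem:nondeg} gives $(t,x)\in\D$.
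\end{proof}

Continuity of stopping boundaries is often proved using their monotonicity (cf.~\cite{DA}).
That is not available here, and we use analyticity in space instead.

\begin{proposition}\label{prop:cont}
The function $b$ is continuous on $[0,T)$.
\end{proposition}

\begin{proof}
Since $\C$ is open, $b$ is lower semicontinuous.
If it is not upper semicontinuous at $t$, there are $x>b(t)$ and $s_n\to t$ with $b(s_n)>x$.
Choose $\eta>0$ with $x-\eta>b(t)$, so that $U(t,\cdot)=0$ on $[x-\eta,x+\eta]$.
By continuity there are $c,\delta>0$ with $t+\delta<T$ such that
\[
H(s,y)\geq c\quad\text{and}\quad U(s,y)<c\eta^2/2\qquad\text{for } s\geq0,\ |s-t|\leq\delta,\ |y-x|\leq\eta .
\]
For large $n$ and any $s\in(s_n,t+\delta]$, apply Lemma \ref{lem:nondeg} to $[s_n,s]\times[x-\eta,x+\eta]$.
Its second alternative is excluded, so $U(s,y)>0$ for some $y\geq x-\eta$.
That is, $b(s)>x-\eta$.
This is false for $s=t$, so $s_n>t$ for large $n$.
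Letting $n\to\infty$, we find that $b>x-\eta$ on $(t,t+\delta]$.

Let $I=(b(t)/2,\,x-\eta)$, and let $\sigma$ be the first time at which $W$ leaves $I$, capped at $t+\delta$.
The function $Z^t$ is continuous on $[t,t+\delta]\times\bar I$, and $(t,t+\delta]\times\bar I\subset\C$.
So \eqref{eqn:Zmart} gives
\[
Z^t(s,y)=\E_{s,y}[Z^t(\sigma,W_\sigma)],\qquad t<s<t+\delta,\ y\in I .
\]
Extend the values of $Z^t$ at the two endpoints of $I$ as constants to times before $t$.
The right side then defines a solution of $\partial_s+\frac12\partial_{yy}=0$ on $(t-1,t+\delta)\times I$, and by continuity it agrees with $Z^t$ at $s=t$ as well.
Solutions of the heat equation are real analytic in the space variable (see \cite{Cn}).
Hence $U(t,\cdot)=Z^t(t,\cdot)$ is analytic on $I$.
But it vanishes on $[b(t),x-\eta)$ and is positive on $(b(t)/2,b(t))$, a contradiction.
\end{proof}

4. For a continuous function $c:[0,T)\to[0,\infty)$ define
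\[
v_c(t,x):=\E_{t,x}\int_t^TH(s,W_s)\one_{\{W_s>c(s)\}}\,ds,
\]
with $v_c=0$ for $t\geq T$.
By \eqref{eqn:bridgeH}, for $t<T$ the ratio $J_c:=v_c/h$ is given explicitly by
\begin{equation}\label{eqn:J}
J_c(t,x)=\int_t^T\!\!\int_t^r\left[\bar x\,\Phi\Big(\frac{\bar x-c(s)}{\varsigma}\Big)+\varsigma\,\varphi\Big(\frac{\bar x-c(s)}{\varsigma}\Big)\right]\frac{ds}{r-s}\;\mu_{t,x}(dr),
\end{equation}
with $\bar x$ and $\varsigma$ as in \eqref{eqn:meanvar}.
The next proof follows \cite{J}, and does not require smooth fit.

\begin{lemma}\label{lem:rep}
We have $v=v_b$.
\end{lemma}

\begin{proof}
Fix $(t,x)$.
Let $A$ be the continuous non-decreasing process, with $A_t=0$, in the Doob--Meyer decomposition of the bounded continuous supermartingale $v(s,W_s)$.
Since $v(s,\cdot)\to0$ uniformly as $s\to\infty$, we have $v(t,x)=\E_{t,x}[A_\infty]$.
The process $v(s,W_s)$ is a martingale from each rational time until the next entry into $\D$, so $dA$ is carried by the times at which $U_s:=U(s,W_s)$ is zero.

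By Lemma \ref{lem:dynkin}, $(U_s)$ is a non-negative continuous semimartingale with finite variation part $H(s,W_s)\,ds-dA_s$.
Tanaka's formula \cite[Theorem VI.1.2]{RY} shows that $\int\one_{\{U_s=0\}}dU_s$ is half its local time at zero, and so is non-decreasing.
Comparing finite variation parts,
\[
dA_s=\one_{\{U_s=0\}}\,dA_s\leq\one_{\{U_s=0\}}H(s,W_s)\,ds .
\]
Thus $dA$ charges neither $[T,\infty)$ nor the set $\{s<T:W_s=b(s)\}$, which is almost surely Lebesgue null.
On the open set $\{s<T:W_s>b(s)\}$ the process $(U_s)$ vanishes identically, so $dA_s=H(s,W_s)\,ds$ there.
Hence $A_\infty=\int_t^TH(s,W_s)\one_{\{W_s>b(s)\}}ds$.
\end{proof}

5. We can now state the main result.

\begin{theorem}\label{thm:main} \emph{(Characterisation).}
Let $\mu$ satisfy \emph{(C)} and let $\E\sqrt\theta<\infty$.
There is a continuous function $b:[0,T)\to(0,\infty)$ such that the following hold for all $t\in[0,T)$ and $x\in\R$.
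\begin{enumerate}
\item[(i)] $V(t,x)=x$ if and only if $x\geq b(t)$, and $\tau^*=\inf\{s\in[t,T):X_s\geq b(s)\}$ is optimal.
\item[(ii)] $V(t,x)=J_b(t,x)$, with $J$ given by \eqref{eqn:J}.
\end{enumerate}
Moreover, $b$ is the only continuous function $c:[0,T)\to[0,\infty)$ that satisfies
\begin{equation}\label{eqn:integral}
c(t)=J_c(t,c(t))\qquad\text{for all } t\in[0,T).
\end{equation}
\end{theorem}

\begin{proof}
Part (i) follows from Corollary \ref{cor:onesided} and Propositions \ref{prop:change}, \ref{prop:finite} and \ref{prop:cont}.
Part (ii) is Lemma \ref{lem:rep}, and setting $x=b(t)$ in it shows that $b$ solves \eqref{eqn:integral}.

For uniqueness we adapt the argument of \cite{P}.
Let $c$ solve \eqref{eqn:integral}, so that $v_c=G$ on the graph of $c$.
Both functions also vanish at times $t\geq T$, including $t=\infty$.
By the strong Markov property, for every stopping time $\sigma\leq T$,
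\begin{equation}\label{eqn:vc}
v_c(t,x)=\E_{t,x}\Big[\int_t^\sigma H(s,W_s)\one_{\{W_s>c(s)\}}ds+v_c(\sigma,W_\sigma)\Big].
\end{equation}
Take $\sigma$ to be the first time at which $W$ meets $c$, capped at $T$.
If $x\geq c(t)$, then \eqref{eqn:vc} and Lemma \ref{lem:dynkin} give $v_c(t,x)=G(t,x)$.
If $x<c(t)$, then \eqref{eqn:vc} gives $v_c(t,x)=\E_{t,x}[G(\sigma,W_\sigma)]$.
In both cases $v_c\leq v$.

Next take $x>\max(b(0),c(0))$, so that $v(0,x)=G(0,x)=v_c(0,x)$.
Let $\sigma$ be the first time at which $W$ meets $b$, capped at $T$.
Subtracting \eqref{eqn:vc} from the same identity for $v=v_b$ gives
\[
0=\E_{0,x}\int_0^\sigma H(s,W_s)\one_{\{W_s\leq c(s)\}}ds+\E_{0,x}[(v-v_c)(\sigma,W_\sigma)].
\]
Both terms are non-negative, so the first is zero.
If $c>b$ somewhere, then by continuity $W$ would, with positive probability, spend a positive time between $b$ and $c$ before $\sigma$.
As $H>0$ there, this is impossible.
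Hence $c\leq b$.

Finally, $c\leq b$ and $v_c\leq v_b$ give
\[
\E_{0,0}\int_0^TH(s,W_s)\one_{\{c(s)<W_s\leq b(s)\}}ds=v_c(0,0)-v_b(0,0)\leq0 .
\]
By positivity of $H$ and continuity of $b$ and $c$, we conclude that $c=b$.
\end{proof}

6. Among priors satisfying (C), the moment condition is exactly what is needed for the value to be finite and attained.

\begin{proposition}\label{prop:moment}
Let $\mu$ satisfy \emph{(C)} and let $\E\sqrt\theta=\infty$.
Then $V=L:=\lim_{r\to\infty}\rho(r)\in(0,\infty]$.
If $L<\infty$, no stopping time is optimal.
\end{proposition}

\begin{proof}
Here $T=\infty$ and \eqref{eqn:tail} fails, so $\rho$ is non-decreasing.
The proof of Proposition \ref{prop:change}, with Tonelli's theorem, still gives $\E[X_\tau^+]=\E_{0,0}[G^+(\tau,W_\tau)]$.
By \eqref{eqn:hit}, $G(s,y)=\E_{s,y}[(1-s/R)\rho(R)]$ for $s,y>0$.
If $L<\infty$ this is less than $L$, so $\E[X_\tau]<L$ for every $\tau$.

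Let $\tau_n$ be the first time $s\geq n$ at which the path is at least $n\sqrt s$.
For $W$ this time is finite, by the law of the iterated logarithm.
Under $\P_{s,y}$, the time $R$ has the law of $s+y^2\xi$, where $\xi$ is the time a Brownian motion takes to rise by one.
Hence
\[
\E[X_{\tau_n}]\geq\E\Big[\frac{n^2\xi}{1+n^2\xi}\,\rho(n)\Big],
\]
and the right side tends to $L$.
\end{proof}

\section{The case of a gamma, beta or beta prime distributed prior}\label{sec:explicit}

1. Theorem \ref{thm:main} applies to all gamma and beta priors.
It also applies to the beta prime priors $B'(\alpha,\beta)$, with density proportional to $r^{\alpha-1}(1+r)^{-\alpha-\beta}$, provided that $\beta>1/2$.
For $\alpha=1/2$ we can solve the last two families in closed form, and we treat them together using the following notation.
\[
\begin{array}{l|c|c|c|c}
\text{prior}& w(r)\text{ up to a constant}&\ell(t)&n&m\\ \hline
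B(1/2,\beta),\ \beta>0&(1-r)^{\beta-1}\one_{\{r<1\}}&1-t&2\beta-1&2\beta\\
B'(1/2,\beta),\ \beta>1/2&(1+r)^{-\beta-1/2}&1+t&2\beta-1&2\beta-2
\end{array}
\]
For $k>-1$ let
\[
I_k(z):=\int_0^\infty y^ke^{zy-y^2/2}\,dy,
\]
which equals $\Gamma(k+1)e^{z^2/4}D_{-k-1}(-z)$ in terms of the parabolic cylinder function $D$.
Note that $I_k'=I_{k+1}$.

\begin{lemma}\label{lem:A}
The function $g(z):=zI_n(-|z|)/I_m(z)$ has a unique maximiser $A$ on $\R$.
It is the unique positive root of
\begin{equation}\label{eqn:A}
\frac{A\,I_{n+1}(-A)}{I_n(-A)}+\frac{A\,I_{m+1}(A)}{I_m(A)}=1 .
\end{equation}
\end{lemma}

\begin{proof}
We have $g\leq0$ on $(-\infty,0]$.
For $z>0$, the quantity $1-zg'(z)/g(z)$ is the left side of \eqref{eqn:A} with $A=z$.
Its first term is the mean of the density proportional to $y^ne^{-y-y^2/(2z^2)}$ on $(0,\infty)$.
Its second term is $z$ times the mean of the density proportional to $y^me^{zy-y^2/2}$.
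Both densities increase with $z$ in the likelihood ratio order.
So the sum increases strictly, from $0$ to $\infty$.
\end{proof}

\begin{theorem}\label{thm:explicit} \emph{(Verification).}
For both priors in the table, $b(t)=A\sqrt{\ell(t)}$ and
\[
V(t,x)=\sqrt{\ell(t)}\;g(A)\,\frac{I_m(z)}{I_n(-|z|)}\qquad\text{for } z:=\frac{x}{\sqrt{\ell(t)}}<A .
\]
\end{theorem}

\begin{proof}
In the beta and beta prime cases respectively, put
\begin{align*}
N_k(t,x)&:=\E_{t,x}\big[W_1^k\one_{\{W_1>0\}}\big]=(1-t)^{k/2}\varphi(z)I_k(z),\\
N_k(t,x)&:=\int_0^\infty y^ke^{xy-y^2(1+t)/2}dy=(1+t)^{-(k+1)/2}I_k(z).
\end{align*}
We claim that $h(t,x)=CN_n(t,-|x|)$ for a constant $C>0$.
In the beta case, $h(t,0)$ and $N_n(t,0)$ are both multiples of $(1-t)^{\beta-1/2}$.
The claim follows because the strong Markov property gives $h(t,x)=\E_{t,x}[h(R,0)\one_{\{R<1\}}]$, and the same identity for $N_n$ when $x\leq0$.
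In the beta prime case, $w(r)$ is a multiple of $\int_0^\infty y^{2\beta}e^{-y^2(1+r)/2}dy$, and the claim follows from $\int_0^\infty p(s,x)e^{-y^2s/2}ds=e^{-y|x|}/y$.

In both cases we obtain $G=Cg(z)N_m$, and $N_m(s,W_s)$ is a non-negative martingale.
As in \cite{BL}, it follows that $v\leq Cg(A)N_m$.

Now let $z\leq A$, and let $\tau$ be the first time before $T$ at which $W$ meets the curve $A\sqrt{\ell}$.
In the beta case, $N_m(s,W_s)$ is closed by $(W_1^+)^{2\beta}$, which vanishes if the curve is not met before time $1$.
In the beta prime case, $N_m(s,W_s)\leq(1+s)^{1/2-\beta}I_m(A)$ up to $\tau$, and this bound tends to zero.
So in both cases $\E_{t,x}[N_m(\tau,W_\tau)\one_{\{\tau<T\}}]=N_m(t,x)$, and $\tau$ attains the bound $Cg(A)N_m(t,x)$.
Hence $v=Cg(A)N_m$ for $z\leq A$.
By Lemma \ref{lem:A}, this exceeds $G$ for $z<A$ and equals $G$ for $z=A$.
Theorem \ref{thm:main} gives $b=A\sqrt\ell$, and dividing by $h$ gives the formula for $V$.
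\end{proof}

\begin{remark}
In the beta case the square-root shape is due to Glover \cite[Theorem 4.5]{G}, and what is new is the closed form for $A$ and $V$.
For the arcsine prior $B(1/2,1/2)$, equation \eqref{eqn:A} reduces to $(1+A^2)\Phi(A)+A\varphi(A)=1$, so $A\approx0.471$.
In the beta prime case, the filtered drift of $X$ at $x>0$ is $-H/h=-(1+t)^{-1/2}I_{n+1}(-z)/I_n(-z)$.
This \emph{increases} in $x$, whereas the drift criterion of \cite{EV} for an upper boundary requires it to decrease.
\end{remark}

2. The solutions with $\alpha=1/2$ govern the late behaviour of the boundary for every $\alpha$.

\begin{corollary}\label{cor:limit}
Let $\alpha>0$, and let $A$ solve \eqref{eqn:A} for the corresponding row of the table.
\begin{enumerate}
\item[(i)] If $\theta\sim\Gamma(\alpha,\beta)$, then $b(t)\to1/(2\sqrt{2\beta})$ as $t\to\infty$.
\item[(ii)] If $\theta\sim B(\alpha,\beta)$, or $\theta\sim B'(\alpha,\beta)$ with $\beta>1/2$, then $b(t)/\sqrt{\ell(t)}\to A$ as $t\to T$.
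\end{enumerate}
\end{corollary}

\begin{proof}
In case (i) put $\ell=1$.
Let $w_t(s)=w(t+\ell(t)s)/w(t)$.
By \eqref{eqn:scaling}, the boundary for $w_t$ at time zero is $b(t)/\sqrt{\ell(t)}$.
By dominated convergence, as $t\to T$ the weights $w_t$ converge in $L^1$ to a weight $\bar w$ of the same family with $\alpha=1/2$.
Denote its boundary by $\bar b$.
Then $U[w_t]\to U[\bar w]$ uniformly, and $H[w_t]\to H[\bar w]$ uniformly on $\{x\geq x_0\}$ for each $x_0>0$.

If $x<\bar b(0)$, then $U[w_t](0,x)>0$ eventually.
If $x>\bar b(0)$, then $U[\bar w]$ vanishes on a rectangle $[0,\delta]\times[x-\eta,x+\eta]$ on which $H[\bar w]$ is bounded away from zero.
Lemma \ref{lem:nondeg} then gives $U[w_t](0,x)=0$ eventually.
Thus $b(t)/\sqrt{\ell(t)}\to\bar b(0)$.
\end{proof}

\section{The case of a mixed gamma prior}\label{sec:mixed}

1. Condition (C) cannot be replaced by smoothness, monotonicity or log-convexity of the density.
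To see this we mix the priors $\Gamma(1/2,\cdot)$ over widely separated scales.
Let $\epsilon=1/100$ and $k_i=\epsilon^i$, and put
\begin{equation}\label{eqn:mix}
w=\sum_{i\geq1}\epsilon^{2i}w_i,\qquad w_i(r)=\tfrac12k_i^2e^{-k_i^2r/2}.
\end{equation}
Let $\mu$ be the probability density proportional to $w(r)/\sqrt r$.
It is completely monotone, being a product of completely monotone functions.
Its mean is finite, because $\int\sqrt r\,w(r)\,dr$ is a multiple of $\sum_i\epsilon^{2i}/k_i$.

\vspace{4pt}

2. Each component of the mixture dominates on its own spatial scale and creates a stopping interval there.
This confirms, in a strong form, the multiple boundaries suggested by the numerical work in \cite{G}.

\begin{theorem}\label{thm:mixed}
For the prior defined by \eqref{eqn:mix} and every $t\geq0$, the set $\{x:V(t,x)=x\}$ has infinitely many connected components.
\end{theorem}

\begin{proof}
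Write $G_j,H_j,v_j,U_j$ for the functions belonging to $w_j$.
For $x>0$ they are given by \eqref{eqn:gammaGH} and \eqref{eqn:gammaU}, and $0\leq G_j\leq1$ and $0\leq U_j\leq1$.
Fix $t$, and take any $i$ so large that $e^{-k_i^2t/2}\geq1/2$.
Put $x_i=1/(4k_i)$ and $y_i=2/k_i$, so that $x_i<y_i<x_{i+1}$.
It suffices to show that $(t,x_i)\in\C$ and $(t,y_i)\in\D$.

By monotonicity in the weight, $v\geq\epsilon^{2i}v_i$, and so $U\geq\epsilon^{2i}U_i-\sum_{j\neq i}\epsilon^{2j}G_j$.
Bounding $G_j$ by $1$ for $j>i$ and using \eqref{eqn:gammaGH} for $j<i$, we get
\[
\epsilon^{-2i}U(t,x_i)\geq\tfrac12\Upsilon(\tfrac14)-\sum_{q\geq1}\epsilon^{2q}-\sum_{q\geq1}\tfrac18\epsilon^{-3q}e^{-\epsilon^{-q}/4}.
\]
The first term exceeds $0.01$, and each sum is less than $0.001$.
Hence $(t,x_i)\in\C$.

Next consider $Q=[t,t+k_i^{-2}]\times[1/k_i,3/k_i]$, which is the rectangle of Lemma \ref{lem:nondeg} for the point $(t,y_i)$ with $\delta=\eta^2=k_i^{-2}$.
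On $Q$ we have $U_j=0$ for all $j\leq i$.
By subadditivity and \eqref{eqn:gammaGH}, on $Q$,
\[
U\leq\sum_{j>i}\epsilon^{2j}U_j\leq2\epsilon^{2i+2},\qquad H\geq\epsilon^{2i}H_i\geq c:=\tfrac14e^{-7/2}\epsilon^{2i}k_i^2 .
\]
Since $2\epsilon^2<e^{-7/2}/8$, we have $\max_QU<\frac c2k_i^{-2}$.
Lemma \ref{lem:nondeg} gives $(t,y_i)\in\D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} S.~Angenent, The zero set of a solution of a parabolic equation, \emph{J. Reine Angew. Math.} 390 (1988), 79--96.

\bibitem{ADG} A.~Azze, B.~D'Auria and E.~Garc\'ia-Portugu\'es, Optimal stopping of Gauss--Markov bridges, \emph{Adv. Appl. Probab.} 57 (2025).

\bibitem{BBE} M.~L.~Bedini, R.~Buckdahn and H.-J.~Engelbert, Brownian bridges on random intervals, \emph{Theory Probab. Appl.} 61 (2017), 15--39.

\bibitem{BL} M.~Beibel and H.~R.~Lerche, A new look at optimal stopping problems related to mathematical finance, \emph{Statist. Sinica} 7 (1997), 93--108.

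\bibitem{Ca} L.~A.~Caffarelli, The regularity of free boundaries in higher dimensions, \emph{Acta Math.} 139 (1977), 155--184.

\bibitem{Cn} J.~R.~Cannon, \emph{The One-Dimensional Heat Equation}, Addison-Wesley, 1984.

\bibitem{DA} T.~De Angelis, A note on the continuity of free-boundaries in finite-horizon optimal stopping problems for one-dimensional diffusions, \emph{SIAM J. Control Optim.} 53 (2015), 167--184.

\bibitem{DM} T.~De Angelis and A.~Milazzo, Optimal stopping for the exponential of a Brownian bridge, \emph{J. Appl. Probab.} 57 (2020), 361--384.

\bibitem{EV} E.~Ekstr\"om and J.~Vaicenavicius, Optimal stopping of a Brownian bridge with an unknown pinning point, \emph{Stochastic Process. Appl.} 130 (2020), 806--823.

\bibitem{EWa} E.~Ekstr\"om and Y.~Wang, Stopping problems with an unknown state, \emph{J. Appl. Probab.} 61 (2024).

\bibitem{EW} E.~Ekstr\"om and H.~Wanntorp, Optimal stopping of a Brownian bridge, \emph{J. Appl. Probab.} 46 (2009), 170--180.

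\bibitem{G} K.~Glover, Optimally stopping a Brownian bridge with an unknown pinning time: a Bayesian approach, \emph{Stochastic Process. Appl.} 150 (2022), 919--937. Statement numbers refer to arXiv:1902.10261.

\bibitem{G2} K.~Glover, With or without replacement? Sampling uncertainty in Shepp's urn scheme, \emph{J. Appl. Probab.} 60 (2023), 661--675.

\bibitem{HL} D.~Hobson and J.~Liu, Optimal stopping of a Brownian excursion and an $\alpha$-dimensional Bessel bridge, arXiv:2504.19741 (2025).

\bibitem{J} S.~D.~Jacka, Local times, optimal stopping and semimartingales, \emph{Ann. Probab.} 21 (1993), 329--339.

\bibitem{P} G.~Peskir, On the American option problem, \emph{Math. Finance} 15 (2005), 169--181.

\bibitem{PS} G.~Peskir and A.~N.~Shiryaev, \emph{Optimal Stopping and Free-Boundary Problems}, Birkh\"auser, 2006.

\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

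\bibitem{S} L.~A.~Shepp, Explicit solutions to some problems of optimal stopping, \emph{Ann. Math. Statist.} 40 (1969), 993--1010.

\end{thebibliography}

\end{document}
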